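\documentclass[11pt,english]{article}
\usepackage[margin=2cm,bottom=23mm,top=20mm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\unq}{\subseteq^*}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Unique subgraphs at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is a unique subgraph of $H$ if exactly one subgraph of $H$ is isomorphic to $G$. Let $f_p(n)$ be the maximum, over $n$-vertex graphs $H$, of the probability that $\calG(n,p)$ is a unique subgraph of $H$. Answering a question of Erd\H{o}s, Brada\v{c} and Christoph proved that $f_{1/2}(n)\to0$. We extend their theorem to the optimal range: $f_p(n)\to0$ if and only if $n^2p(1-p)\to\infty$. We also find leading constants. If $q=1-p$ tends to $0$ and $q\ge n^{-c}$ for a small constant $c$, then $f_p(n)=(1+o(1))\sqrt q\log(1/q)/(2\sqrt\pi\log n)$. For $p=1/2$, the maximum over almost regular hosts is $(1+o(1))/(2\sqrt\pi\log_2n)$, and no host does better by more than a factor $2+o(1)$. Finally, if the number of edges of $G$ is prescribed, then unique subgraphs are no longer rare, and the largest proportion that can be achieved is $1/e+o(1)$.
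\end{abstract}

\section{Introduction}

A graph is universal for a family if it contains every member of the family. In 1972, Entringer and Erd\H{o}s~\cite{EE} asked how close to universal a graph can be if only the subgraphs that occur exactly once are counted. We write $G\unq H$, and call $G$ a unique subgraph of the host $H$, if exactly one subgraph of $H$ is isomorphic to $G$. There are $(1+o(1))2^{\binom n2}/n!$ isomorphism classes of $n$-vertex graphs, so one defines
\[ f(H):=\frac{|\{G \,\vert\, G\unq H\}|}{2^{\binom n2}/n!} \]
for an $n$-vertex graph $H$, counting $G$ up to isomorphism, and lets $f(n)$ be the maximum of $f(H)$.

The lower bound of Entringer and Erd\H{o}s was improved by Harary and Schwenk~\cite{HS} and then by Brouwer~\cite{Br}, who showed that $f(n)\ge e^{-O(n)}$. Erd\H{o}s~\cite{Er} asked in 1975 whether $f(n)$ is bounded away from zero. This was settled by Brada\v{c} and Christoph.

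\begin{theorem}[Brada\v{c} and Christoph~\cite{BC}]\label{thm:BC}
$f(n)\to0$ as $n\to\infty$.
\end{theorem}

They suggest that their proof gives $f(n)=O(\log\log\log n/\log\log n)$. More recently, Shu, Wu and Xue~\cite{SWX} showed that the analogous statement is false for $k$-uniform hypergraphs with $k\ge3$.

Theorem~\ref{thm:BC} is a statement about $\calG(n,1/2)$. In this paper we ask at which densities it remains true, and what the exact asymptotics are. For an $n$-vertex graph $H$ let
\[ f_p(H):=\Pr_{G\sim\calG(n,p)}[G\unq H], \]
and let $f_p(n)$ be the maximum of $f_p(H)$. Then $f(n)$ and $f_{1/2}(n)$ differ by a negligible amount (Lemma~\ref{lem:reduction}). Our first result extends Theorem~\ref{thm:BC} to the largest possible range.

\begin{theorem}\label{thm:range}
Let $p=p(n)\in(0,1)$. Then $f_p(n)\to0$ if and only if $n^2p(1-p)\to\infty$.
\end{theorem}

To describe the rate of decay, put $q=1-p$ and
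\[ a(p):=\frac{q\log(1/q)}{2\sqrt{\pi pq}}. \]

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for $n^{-c}\le p\le 1-n^{-c}$,
\[ (1-o(1))\frac{a(p)}{\log n}\le f_p(n)\le(1+o(1))\frac{a(p)+a(1-p)}{\log n}. \]
In particular, if also $p\to1$, then
\[ f_p(n)=(1+o(1))\frac{\sqrt q\,\log(1/q)}{2\sqrt\pi\,\log n}. \]
\end{theorem}

The second statement follows from the first because $a(1-p)/a(p)\le1/\log(1/q)$. For the function of Entringer and Erd\H{o}s we obtain
\begin{equation}\label{eq:half}
\frac{1-o(1)}{2\sqrt\pi\,\log_2n}\le f(n)\le\frac{1+o(1)}{\sqrt\pi\,\log_2n}.
\end{equation}
We have not been able to remove the factor $2$ in~\eqref{eq:half} for all hosts, but we can remove it for a natural class. Call a sequence of $n$-vertex graphs $H$ \emph{balanced} if the complement $H^c$ has maximum degree at most $n^{o(1)}$ and every subgraph of $H^c$ has average degree at most $1+o(1)$ times that of $H^c$. Call it \emph{almost regular} if the maximum degree of $H^c$ is at most $1+o(1)$ times its average degree.

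\begin{theorem}\label{thm:balanced}
Fix $p\in(0,1)$. Every balanced or almost regular sequence of hosts satisfies $f_p(H)\le(1+o(1))a(p)/\log n$, and equality holds for a sequence with both properties. In particular, the maximum of $f(H)$ over such hosts is $(1+o(1))/(2\sqrt\pi\log_2n)$.
\end{theorem}

The proof in~\cite{BC} relies on the anti-concentration of the number of edges of $\calG(n,1/2)$. Our last result shows that rarity disappears when this number is fixed. Let $g(n,M)$ be the maximum, over $n$-vertex graphs $H$, of the proportion of isomorphism classes of graphs with $n$ vertices and $M$ edges that are unique subgraphs of $H$.

\begin{theorem}\label{thm:layer}
Fix $\varepsilon>0$ and let $\varepsilon\binom n2\le M\le(1-\varepsilon)\binom n2$. Then $\Omega(1)\le g(n,M)\le1/e+o(1)$. Moreover, $g(n,M')=1/e+o(1)$ for some $M'=M+O(n/\log n)$.
\end{theorem}

\textbf{Notation, terminology and preliminaries.} Throughout, $N=\binom n2$, $q=1-p$ and $(x)_t=x(x-1)\cdots(x-t+1)$. Logarithms are natural unless a base is shown, and asymptotics are as $n\to\infty$. All $n$-vertex graphs have vertex set $[n]$. An embedding of one such graph into another is a permutation of $[n]$ that maps edges to edges.

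As in~\cite{BC}, we work with complements. We write $F=H^c$, $m=e(F)$ and $\Gamma=G^c$, so that $\Gamma\sim\calG(n,q)$ when $G\sim\calG(n,p)$. Let $X(\Gamma)$ be the number of embeddings of $F$ into $\Gamma$. Their inverses are exactly the embeddings of $G$ into $H$, so $X(\Gamma)=1$ if and only if $G\unq H$ and $|\Aut(G)|=1$. We denote the random graph process by $(\Gamma_k)_{k=0}^N$, so that $\Gamma_k\sim\calG(n,k)$, and we put
\[ \lambda_k:=\E[X(\Gamma_k)]=n!\,\frac{(k)_m}{(N)_m},\qquad \Lambda:=\sqrt{\frac{N}{2\pi pq}}=(1+o(1))\frac{n}{2\sqrt{\pi pq}}. \]

\subsection{Proof sketch}

If $X(\Gamma)=1$, then deleting any of the $m$ edges of the copy of $F$ destroys the property $X\ge1$. A monotone property has total influence at most about $\Lambda$, so $\Pr[X=1]$ is at most about $q\Lambda/m$. This is a sharp form of the random graph process argument in~\cite{BC}. It is weak when $m$ is small, so we also need a bound that does not involve $m$. By symmetry, the event $X=1$ splits into $n!$ equally likely parts, one for each embedding. The edge-isoperimetric inequality gives each part a large boundary, and these boundaries lie in those of the two monotone properties $X\ge1$ and $X\ge2$. The two properties contribute the terms $a(p)$ and $a(1-p)$.

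For the lower bound we take $F$ to be an almost regular random graph, with $m$ chosen so that $\lambda_k\approx1$ for $k\approx qN$. Complements of sparse random structures were used as hosts for hypergraphs in~\cite{SWX}. For graphs, the second moment of $X$ in $\calG(n,q)$ is too large, so we compute it in $\calG(n,k)$, as Riordan~\cite{Ri} did for spanning subgraphs. A thinning argument then shows that $X(\Gamma_k)=1$ with probability about $\lambda_ke^{-\lambda_k}$, and summing over $k$ gives $q\Lambda/m$ again.

The same second moment estimate shows that a balanced host with fewer non-edges almost always contains many copies of $G$, which gives Theorem~\ref{thm:balanced}. For Theorem~\ref{thm:range} it remains to treat the densities at which $G$ has many automorphisms, where unique subgraphs do not have unique embeddings. The upper bound in Theorem~\ref{thm:layer} comes from an inequality of Fox, Kwan and Sauermann~\cite{FKS}, applied to the last edges of the random graph process.

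\section{Proof of Theorem~\ref{thm:main}}

\subsection{Reduction to embeddings}

We need a quantitative version of the first reduction in~\cite{BC}.

\begin{lemma}\label{lem:reduction}
If $p,q\ge n^{-1/2}$, then $f_p(H)=\Pr[X(\Gamma)=1]+O(n^{-10})$ for every $n$-vertex graph $H$. Also, $f(H)=f_{1/2}(H)+O(n^{-10})$.
\end{lemma}

\begin{proof}
A permutation that moves $s$ vertices moves at least $s(n-s)+\binom s2-\frac s2\ge s(n-2)/2$ pairs. An orbit of $j\ge2$ pairs consists only of edges or only of non-edges with probability at most $\max(p,q)^{j/2}$. Hence
\[ \E|\Aut(G)|-1\le\sum_{s\ge2}n^s\max(p,q)^{s(n-2)/4}=O(n^{-10}), \]
which proves the first statement. Now let $p=1/2$. The number of isomorphism classes of $n$-vertex unique subgraphs of $H$ is $\frac{2^N}{n!}\E[|\Aut(G)|\one_{G\unq H}]$. In the same way, there are $O(2^{\binom j2}/j!)$ isomorphism classes of $j$-vertex graphs, so graphs with fewer than $n$ vertices contribute $O(n2^{-n})$ to $f(H)$.
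\end{proof}

\subsection{The upper bound}

For an increasing graph property $\calU$, let $I(\calU)=\sum_e\Pr[\Gamma+e\in\calU,\ \Gamma-e\notin\calU]$, where $e$ runs over all $N$ pairs. The term for $e$ equals $\E[(\one_{e\in\Gamma}-q)\one_{\calU}]/(pq)$. So if $Npq\to\infty$, the central limit theorem gives the standard bound
\begin{equation}\label{eq:influence}
I(\calU)\le\frac{\E[\max(e(\Gamma)-qN,0)]}{pq}=(1+o(1))\Lambda.
\end{equation}
Call an edge $e$ of $\Gamma$ \emph{essential} if $X(\Gamma)\ge1$ and $X(\Gamma-e)=0$.

\begin{lemma}\label{lem:upper}
Suppose that $Npq\to\infty$. Let $F$ be any $n$-vertex graph and let $\rho=\Pr[X(\Gamma)=1]$.
\begin{enumerate}[label=(\alph*)]
\item The expected number of essential edges is at most $(1+o(1))q\Lambda$. In particular, $m\rho\le(1+o(1))q\Lambda$.
\item $\rho\log n!\le(1+o(1))\big(q\log(1/q)+p\log(1/p)\big)\Lambda$.
\end{enumerate}
\end{lemma}

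\begin{proof}
The expected number of essential edges is $qI(\{X\ge1\})$, and there are $m$ of them when $X(\Gamma)=1$. So (a) follows from~\eqref{eq:influence}.

For (b), write $\Ent(h)=\E[h\log h]-\E[h]\log\E[h]$ for a non-negative function $h$ of $\Gamma$. We use the tensorization of entropy (see e.g.~\cite{Le}): $\Ent(h)\le\sum_e\E[\Ent_e(h)]$, where $\Ent_e$ is taken over the state of the pair $e$ with all other pairs fixed. Let $A_\pi$ be the event that $\pi$ is the only embedding of $F$ into $\Gamma$, and take $h=\one_{A_\pi}$. We may assume $\rho>0$. By symmetry $\Pr[A_\pi]=\rho/n!$, so $\Ent(h)=\frac{\rho}{n!}\log\frac{n!}{\rho}$. There are only two situations in which $\Ent_e(h)\neq0$.
\begin{itemize}
\item If $\Gamma+e\in A_\pi$ and $\Gamma-e\notin A_\pi$, then $\Ent_e(h)=q\log(1/q)$. Here $X(\Gamma+e)=1$ and $X(\Gamma-e)=0$.
\item If $\Gamma-e\in A_\pi$ and $\Gamma+e\notin A_\pi$, then $\Ent_e(h)=p\log(1/p)$. Here $X(\Gamma-e)=1$ and $X(\Gamma+e)\ge2$.
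\end{itemize}
In either situation, $\pi$ is determined by $\Gamma$ and $e$. Summing over $\pi$, we get
\[ \rho\log n!\le q\log(1/q)\,I(\{X\ge1\})+p\log(1/p)\,I(\{X\ge2\}), \]
and~\eqref{eq:influence} finishes the proof.
\end{proof}

\subsection{Pairs of embeddings}

For a permutation $\sigma$, let $O_\sigma$ be the graph formed by the edges $e\in F$ with $\sigma(e)\in F$. The copies $\pi(F)$ and $\pi'(F)$ share exactly $e(O_\sigma)$ edges, where $\sigma=\pi^{-1}\pi'$. We call $\sigma$ \emph{$\eta$-light} if every component $C$ of $O_\sigma$ with $v\ge3$ vertices satisfies $q^{-e(C)}\le n^{(1-\eta)(v-2)}$.

\begin{lemma}\label{lem:pairs}
Fix $\eta\in(0,1)$ and $0<c\le\eta/1000$. Suppose that $p,q\ge n^{-c}$, that $F$ has maximum degree at most $\Delta:=n^{2c}$, and that $|k-qN|\le n^{3/2}$. Then the expected number of ordered pairs $(\pi,\pi')$ of embeddings of $F$ into $\Gamma_k$ with $\pi^{-1}\pi'$ $\eta$-light is at most $(1+O(n^{-c}))\lambda_k^2$. The pairs among them that share more than $\sqrt n$ edges contribute $o(\lambda_k^2)$.
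\end{lemma}

\begin{proof}
Let $P(t)=(k)_t/(N)_t$ be the probability that $t$ given pairs are edges of $\Gamma_k$. Put $z=(N-2m)/(k-2m)$. Then $P(2m-j)\le z^jP(2m)$. Also $z-1=(1+o(1))p/q$, so $\log z=(1+o(1))\log(1/q)$. Since $m\le n^{1+2c}$,
\begin{align*}
\log\frac{P(2m)}{P(m)^2}&=\sum_{i=0}^{m-1}\left(\log\Big(1-\frac m{k-i}\Big)-\log\Big(1-\frac m{N-i}\Big)\right)\\
&=-m^2\Big(\frac1k-\frac1N\Big)+O\Big(\frac{m^3}{k^2}\Big)=-(z-1)\frac{m^2}N+O(n^{-1/2}).
\end{align*}
Let $\sigma$ be a uniformly random permutation. For any set $\Sigma$ of permutations, the expected number of pairs of embeddings with $\pi^{-1}\pi'\in\Sigma$ is therefore at most
\begin{equation}\label{eq:pairs}
(1+O(n^{-1/2}))\,\lambda_k^2\,e^{-(z-1)m^2/N}\,\E\big[z^{e(O_\sigma)}\one_{\sigma\in\Sigma}\big].
\end{equation}

\begin{claim}\label{claim:overlap}
Let $z\le y\le z^{1+\eta/2}$ and $\mu=(y-1)m^2/N$. Then $\mu\le n^{1/10}$ and
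\[ \E\big[y^{e(O_\sigma)}\one_{\sigma\text{ is $\eta$-light}}\big]\le(1+O(n^{-c}))e^\mu. \]
\end{claim}

\begin{proof}
The bound on $\mu$ holds because $y\le n^{2c}$. For large $n$, a component $C$ with $v\ge3$ vertices that comes from an $\eta$-light permutation has $y^{e(C)}\le n^{(1-\eta/2)(v-2)}$.

Consider a forest $T\subseteq F$ without isolated vertices. Suppose it has $t$ single-edge components, and that its other components have $v_1,v_2,\ldots\ge3$ vertices. Give $T$ the weight $(y-1)^t\prod_in^{(1-\eta/2)(v_i-2)}$. If $\sigma$ is $\eta$-light, then $y^{e(O_\sigma)}$ is at most the total weight of the forests $T\subseteq O_\sigma$. To see this, fix a spanning tree in each component of $O_\sigma$ with at least three vertices, and sum over all sets of single-edge components.

Put $w=\sum_iv_i$ and $u=2t+w\le n$. There are at most $(2m)^t\prod_in\Delta^{v_i-1}$ injections from $V(T)$ that map $T$ into $F$. The permutation $\sigma$ extends a given one with probability
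\[ \frac1{(n)_u}\le n^{-u}e^{u^2/n}\le n^{-u}e^{4t^2/n+2w}. \]
The graph $F$ has at most $m^t/t!$ sets of $t$ edges, and at most $n(e\Delta)^{v-1}$ subtrees on $v$ vertices. Hence the expectation in the claim is at most
\[ \Bigg(\sum_{t\le n/2}\frac{\mu^t}{t!}e^{4t^2/n}\Bigg)\exp\Bigg(\sum_{v\ge3}(e^3\Delta^2)^v\,n^{-\eta(v-2)/2}\Bigg). \]
The sum over $v$ is $O(\Delta^6n^{-\eta/2})=O(n^{-c})$. In the sum over $t$, the terms with $t\le n^{1/3}$ contribute at most $(1+O(n^{-1/3}))e^\mu$, and each later term is at most $(e^3\mu/t)^t\le2^{-t}$.
\end{proof}

The first statement of the lemma follows from~\eqref{eq:pairs} and Claim~\ref{claim:overlap} with $y=z$. For the second, take $y=z^{1+\eta/2}$. If $e(O_\sigma)>\sqrt n$, then $z^{e(O_\sigma)}\le z^{-\eta\sqrt n/2}y^{e(O_\sigma)}$. These pairs thus contribute at most $2\lambda_k^2\exp(n^{1/10}-\frac\eta2\sqrt n\log z)$, which is $o(\lambda_k^2)$ since $\log z\ge n^{-c}/2$.
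\end{proof}

\subsection{The host}

We need an almost regular graph that is far from having a non-trivial automorphism. Properties of this kind were established for random regular graphs by Kim, Sudakov and Vu~\cite{KSV}. We must prescribe the number of edges exactly, so we give a direct proof. Set $\delta=10^{-5}$.

\begin{lemma}\label{lem:host}
There is a constant $d_0$ such that the following holds for large $n$. If $m=dn$ is an integer with $d_0\le d\le n^{1/100}$, then there is an $n$-vertex graph $F$ with $m$ edges and maximum degree at most $2d+4$ such that, for every permutation $\sigma$ moving exactly $s\ge2$ vertices:
\begin{enumerate}[label=(\alph*)]
\item if $s\le\delta n$, then $e(O_\sigma)\le m-1.5ds$;
\item if $s>\delta n$, then every component of $O_\sigma$ with $v\ge3$ vertices has at most $(1-\delta/4)d(v-2)$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=\lceil d\rceil+1$ and take independent uniformly random permutations $\tau_1,\dots,\tau_\ell$. Let $F^+$ be the simple graph whose edges are the pairs $\{x,\tau_j(x)\}$ with $\tau_j(x)\ne x$. Define $F^-$ in the same way from $\tau_1,\dots,\tau_{\ell-2}$. Since $(n)_t\ge(n/e)^t$ for $t\le n$, any $t$ given pairs all lie in $F^+$ with probability at most $(6\ell/n)^t$. We check that four properties hold with high probability if $d_0$ is large.

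\emph{(i) The minimum degree is at least $2d$ in $F^+$ and at least $1.9d$ in $F^-$.}
Fix a vertex $x$ and reveal the permutations in order. Whatever happened before, $\tau_j$ fails to give $x$ two new neighbours with probability at most $6\ell/n$. The probability of two failures is at most $\ell^2(6\ell/n)^2=o(1/n)$. So the minimum degrees are at least $2(\ell-1)$ and $2(\ell-3)$.

\emph{(ii) Every set of $u\le\delta n$ vertices spans at most $du/10$ edges of $F^+$.}
With $t=\lceil du/10\rceil\ge3u$, the failure probability is at most
\[ \sum_{u\le\delta n}\binom nu\Big(\frac{eu^2}{2t}\cdot\frac{6\ell}n\Big)^t\le\sum_{u\le\delta n}\Big(\frac{en}u\Big)^u\Big(\frac{100u}n\Big)^{3u}\le\sum_{u\le\delta n}\Big(\frac{30u}n\Big)^u=o(1). \]

\emph{(iii) Every set $U$ spans at most $\ell|U|^2/n+n\sqrt\ell$ edges of $F^+$.}
The number of edges is at most $\sum_j|U\cap\tau_j(U)|$, a sum of independent hypergeometric variables. By Hoeffding's inequality~\cite{Ho}, this sum exceeds its mean by $n\sqrt\ell$ with probability at most $e^{-2n}$. There are $2^n$ sets $U$.

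\emph{(iv) If $\sigma$ moves exactly $s$ vertices, then at most $ds/10$ edges $e\in F^+$ satisfy $e\ne\sigma(e)\in F^+$.}
Otherwise we can greedily choose $t=\lceil ds/30\rceil\ge4s$ such edges so that the $2t$ pairs $e,\sigma(e)$ are distinct. Each of these edges contains a moved vertex. The failure probability is thus at most
\[ \sum_{s\ge2}n^s\binom{sn}t\Big(\frac{6\ell}n\Big)^{2t}\le\sum_{s\ge2}n^{s-t/2}=o(1). \]

Fix an outcome satisfying (i)--(iv). Then $e(F^-)\le m\le e(F^+)$, so we may choose $F$ with $m$ edges and $F^-\subseteq F\subseteq F^+$. Its maximum degree is at most $2\ell\le2d+4$.

Let $W$ be the set of the $s$ vertices moved by $\sigma$. At most $s/2$ pairs meeting $W$ are fixed by $\sigma$, so by (iv), at most $ds/10+s/2$ edges of $O_\sigma$ meet $W$. If $s\le\delta n$, then at least $1.8ds$ edges of $F$ meet $W$, by (i) and (ii). This gives (a).

If $s>\delta n$, then at least $0.95ds$ edges of $F$ meet $W$ by (i), so $e(O_\sigma)\le(1-0.8\delta)dn$. Consider a component of $O_\sigma$ with $v\ge3$ vertices. If $v\le\delta n$, it has at most $dv/10\le0.3d(v-2)$ edges by (ii). If $\delta n<v\le(1-\delta/2)n$, it has at most $v(\ell(1-\delta/2)+\sqrt\ell/\delta)\le(1-0.3\delta)dv$ edges by (iii). If $v>(1-\delta/2)n$, it has at most $e(O_\sigma)\le(1-0.3\delta)dv$ edges. As $n$ is large, (b) follows.
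\end{proof}

\begin{lemma}\label{lem:poisson}
There is an absolute constant $c>0$ such that the following holds whenever $p,q\ge n^{-c}$. There is a graph $F$ with $m=(1+o(1))n\log n/\log(1/q)$ edges and maximum degree at most $2m/n+4$ such that $q/2\le\lambda_{\lfloor qN\rfloor}\le1$ and, for every fixed $L>1$,
\[ \Pr[X(\Gamma_k)=1]=\lambda_ke^{-\lambda_k}+o(1) \]
uniformly over all $k$ with $1/L\le\lambda_k\le L$. All such $k$ satisfy $|k-qN|=O(\sqrt{Npq}/\log n)$.
\end{lemma}

\begin{proof}
Put $\eta=\delta/8$ and $c=\min(\eta/1000,1/(2d_0))$. Let $m$ be the smallest integer for which $\lambda_{\lfloor qN\rfloor}\le1$. Then $\lambda_{\lfloor qN\rfloor}\ge q/2$, and $d=m/n$ satisfies
\begin{equation}\label{eq:d}
d\log(1/q)=(1+o(1))\log n.
\end{equation}
In particular, $d\ge d_0$ and $2d+4\le n^{2c}$. Let $F$ be given by Lemma~\ref{lem:host}. For $k=(1+o(1))qN$ we have
\begin{equation}\label{eq:step}
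\log\frac{\lambda_{k+1}}{\lambda_k}=\log\frac{k+1}{k+1-m}=(1+o(1))\frac m{qN}=o(1).
\end{equation}
Hence $\lambda_k=\Theta(1)$ implies $|k-qN|=O\big(\frac{qN}m\log\frac2q\big)$. This is $O(\sqrt{Npq}/\log n)$, because $\sqrt{q/p}\,\log(1/q)\log(2/q)$ is bounded for $p\in(0,1)$.

Fix a constant $K>L$. By~\eqref{eq:step} there is a $k'$ with $\lambda_{k'}=K+o(1)$. We count pairs of distinct embeddings $\pi,\pi'$ into $\Gamma_{k'}$. By Lemma~\ref{lem:host}(a) and~\eqref{eq:d}, the expected number of pairs for which $\pi^{-1}\pi'$ moves at most $\delta n$ vertices is at most
\[ \lambda_{k'}\sum_{s\ge2}n^s(k'/N)^{1.5ds}=\lambda_{k'}\sum_{s\ge2}n^{-(1/2-o(1))s}=o(1). \]
For all other pairs, $\pi^{-1}\pi'$ is $\eta$-light by Lemma~\ref{lem:host}(b) and~\eqref{eq:d}. So by Lemma~\ref{lem:pairs}, the variance of $X(\Gamma_{k'})$ is at most $K+o(1)$, and with high probability no two embeddings share more than $\sqrt n$ edges. By Chebyshev's inequality, $x:=X(\Gamma_{k'})$ satisfies $|x-K|\le K^{2/3}$ with probability at least $1-K^{-1/3}-o(1)$. Condition on an outcome of $\Gamma_{k'}$ with both of these properties.

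Let $1/L\le\lambda_k\le L$. Then $0<k'-k=O(k/m)$, and $\Gamma_k$ is a uniformly random $k$-edge subgraph of $\Gamma_{k'}$. A given set of $t=O(m)$ edges survives in $\Gamma_k$ with probability
\[ \frac{(k)_t}{(k')_t}=\exp\Big(-\frac{t(k'-k)}k+o(1)\Big), \]
which equals $\theta:=\lambda_k/\lambda_{k'}$ when $t=m$. Any $j$ of the $x$ embeddings together use $jm-O(\sqrt n)$ edges, so they all survive with probability $\theta^j+o(1)$. By inclusion--exclusion, exactly one embedding survives with probability $x\theta(1-\theta)^{x-1}+o(1)$. Taking $K$ arbitrarily large proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Lemmas~\ref{lem:reduction} and~\ref{lem:upper}(b). For the lower bound, take $F$ from Lemma~\ref{lem:poisson} and fix $L>1$. If $1/L\le\lambda_k\le L$, then $k=qN+o(\sqrt{Npq})$, so $\Pr[e(\Gamma)=k]=(1+o(1))/\sqrt{2\pi Npq}$. By~\eqref{eq:step}, the sum of $\frac m{qN}\lambda_ke^{-\lambda_k}$ over these $k$ is, up to a factor $1+o(1)$, a Riemann sum for $\int_{1/L}^Le^{-\lambda}\,d\lambda$. Therefore
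\[ \Pr[X(\Gamma)=1]\ge\frac{qN}{m\sqrt{2\pi Npq}}\big(e^{-1/L}-e^{-L}-o(1)\big)=\big(e^{-1/L}-e^{-L}-o(1)\big)\frac{a(p)}{\log n}. \]
As $L$ is arbitrary, Lemma~\ref{lem:reduction} shows that $H=F^c$ has $f_p(H)\ge(1-o(1))a(p)/\log n$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:range}, \ref{thm:balanced} and~\ref{thm:layer}}

\subsection{Very sparse and very dense $G$}

We use two known results on automorphisms. Recall that the $2$-core of a graph is what remains after repeatedly deleting vertices of degree at most one.

\begin{theorem}[Erd\H{o}s and R\'enyi~\cite{ER}; Wright~\cite{Wr}; Linial and Mosheiff~\cite{LM}]\label{thm:rigid}
If $2\log n/n\le r\le1/2$, then with high probability $\calG(n,r)$ has no non-trivial automorphism. If $nr\to\infty$ and $r\le2\log n/n$, then with high probability every automorphism of $\calG(n,r)$ fixes every vertex of the $2$-core.
\end{theorem}

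\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $n^2pq$ is bounded along a subsequence, then along it $G$ is empty or complete with probability bounded away from zero. Taking $H$ to be empty or complete shows that $f_p(n)\not\to0$.

Now let $n^2pq\to\infty$ and put $r=\min(p,q)$. Let $R=G$ if $r=p$ and $R=\Gamma$ otherwise, so that $R\sim\calG(n,r)$. By passing to subsequences, we may assume that one of the following cases holds for all $n$.

\medskip
\emph{Case 1: $nr\ge2\log n$.} By Theorem~\ref{thm:rigid}, $f_p(H)=\Pr[X(\Gamma)=1]+o(1)$. This tends to zero by Lemma~\ref{lem:upper}(b), since the function $a$ is bounded.

\medskip
\emph{Case 2: $0.4\log n\le nr\le2\log n$.} Let $S$ be the vertex set of the $2$-core of $R$. With high probability, all automorphisms of $R$ fix $S$ pointwise, the maximum degree of $R$ is at most $20\log n$, and at most $n^{0.7}$ vertices have degree at most $3$. The last two statements follow from the first moment method. Assume all three. At most $n-|S|$ edges of $R$ meet $[n]\setminus S$, so at least half of the vertices outside $S$ have degree at most $3$. Thus $n-|S|\le2n^{0.7}$.

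Suppose that $G\unq H$, and relabel $F$ so that $F\subseteq\Gamma$. Uniqueness means that every embedding of $F$ into $\Gamma$ is an automorphism of $\Gamma$, and hence fixes $S$ pointwise. In particular, all edges of $F[S]$ are essential. We bound their number from below by switching pairs of vertices, an operation also used in~\cite{BC}.

First let $R=\Gamma$. At most one vertex of $S$ is isolated in $F$, as two such vertices could be switched. At most $2n^{0.7}$ edges of $F$ meet $[n]\setminus S$. So $e(F[S])\ge n/3$, while $q\Lambda=O(\sqrt{n\log n})$.

Next let $R=G$. Let $S'$ be the set of vertices of $S$ with no $G$-neighbour outside $S$, so that $|S'|\ge n-4n^{0.7}$. The transposition of two vertices of $S'$ is not an embedding. We can therefore name them $u,v$ so that $uw\in F$ and $vw\in G$ for some vertex $w$, which must lie in $S$. Each edge of $F[S]$ arises in this way from at most $40\log n$ pairs $\{u,v\}$. So $e(F[S])=\Omega(n^2/\log n)$, while $q\Lambda=O(n^{3/2})$.

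In both situations there are $\omega(q\Lambda)$ essential edges. By Lemma~\ref{lem:upper}(a) and Markov's inequality, this has probability $o(1)$.

\medskip
\emph{Case 3: $nr\le0.4\log n$.} Let $W$ be the set of vertices in components of $R$ with at most two vertices, and let $w=|W|$. With high probability $R$ has at least $ne^{-nr}/2$ isolated vertices, and then $rw^2\to\infty$. Condition on such a set $W$ and on $R-W$. Now $R[W]$ is a random matching, and its number $j$ of edges determines the isomorphism class $G_j$ of $G$.

At most two values of $j$ satisfy $G_j\unq H$. Indeed, suppose that $i<j<j'$ all do. If $R=G$, then $G_{j'}$ contains at least $\binom{j'}j\ge2$ copies of $G_j$. If $R=\Gamma$, then $G_i$ contains at least two copies of $G_j$, obtained by deleting different matchings of size $j-i$ among its $w-2i\ge4$ vertices of full degree. Either way $H$ contains two copies of $G_j$, a contradiction.

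Let $b_j$ be the conditional probability that the matching has $j$ edges. Then
\[ \frac{b_{j+1}}{b_j}=\frac r{1-r}\cdot\frac{(w-2j)(w-2j-1)}{2(j+1)}. \]
Let $j^*$ maximize $b_j$. The ratio is at most $1$ at $j=j^*$, so $rw^2\to\infty$ gives $j^*\to\infty$. It is at least $1$ at $j=j^*-1$, so $r\to0$ gives $w-2j^*\to\infty$. It follows that the ratio tends to $1$ at $j=j^*+i$ for each fixed $i$. Hence $b_{j^*}\to0$, and the conditional probability that $G\unq H$ is at most $2b_{j^*}=o(1)$.
\end{proof}

\subsection{Balanced $H$}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
For fixed $p$, the graph $F$ of Lemma~\ref{lem:poisson} has average degree $\Theta(\log n)$, and its maximum degree is larger by at most $4$. So the host used for the lower bound in Theorem~\ref{thm:main} is both balanced and almost regular.

For the upper bound, fix $\varepsilon\in(0,1)$. If $m\ge(1-\varepsilon)n\log n/\log(1/q)$, then Lemma~\ref{lem:upper}(a) gives
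\[ \Pr[X(\Gamma)=1]\le\frac{1+o(1)}{1-\varepsilon}\cdot\frac{a(p)}{\log n}. \]
Suppose that $m$ is smaller. Under either hypothesis on $H$, the graph $F$ then has maximum degree at most $n^{o(1)}$, and every subgraph $C\subseteq F$ on $v$ vertices satisfies $q^{-e(C)}\le n^{(1-\varepsilon/2)v}$. For $v\ge8/\varepsilon$ this is at most $n^{(1-\varepsilon/4)(v-2)}$. For $3\le v<8/\varepsilon$ the latter bound holds because $q^{-e(C)}=O(1)$. Thus every permutation, including the identity, is $(\varepsilon/4)$-light.

Let $|k-qN|\le n^{3/2}$. Lemma~\ref{lem:pairs} gives $\E[X(\Gamma_k)^2]\le(1+n^{-\Omega(1)})\lambda_k^2$, and $\lambda_k\ge n^{\varepsilon n/2}$. By Chebyshev's inequality, $\Pr[X(\Gamma_k)=1]\le n^{-\Omega(1)}$. By the Chernoff bound, $e(\Gamma)$ lies outside this range with probability $e^{-\Omega(n)}$. Hence $\Pr[X(\Gamma)=1]\le n^{-\Omega(1)}$. As $\varepsilon$ is arbitrary, Lemma~\ref{lem:reduction} completes the proof.
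\end{proof}

\subsection{A prescribed number of edges}

We use the following anti-concentration inequality. It has no assumption on the degree or on the number of variables.

\begin{theorem}[Fox, Kwan and Sauermann~\cite{FKS}]\label{thm:FKS}
Let $Y$ be a polynomial with non-negative coefficients in independent Bernoulli variables of mean $\theta$. If $x$ is not the constant coefficient of $Y$, then $\Pr[Y=x]\le1/e+o_{\theta\to0}(1)$, where the error term depends only on $\theta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
Put $k=N-M$. By Wright's theorem~\cite{Wr}, there are $(1+o(1))\binom NM/n!$ isomorphism classes of $n$-vertex graphs with $M$ edges. Equivalently, $\E|\Aut(\Gamma_k)|=1+o(1)$. As in Lemma~\ref{lem:reduction}, the proportion of these classes that are unique subgraphs of $H$ is therefore $\Pr[X(\Gamma_k)=1]+o(1)$.

For the lower bounds, apply Lemma~\ref{lem:poisson} with $p=M/N$. Then $\varepsilon/2\le\lambda_k\le1$, so $g(n,M)=\Omega(1)$. By~\eqref{eq:step}, some $k'=k+O(n/\log n)$ has $\lambda_{k'}=1+o(1)$, and then $g(n,N-k')\ge1/e-o(1)$. It remains to prove the upper bound, which then also applies to $N-k'$, with $\varepsilon/2$ in place of $\varepsilon$.

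Let $H$ be arbitrary. If $m\le n/3$, then $F$ has two isolated vertices, so $X$ is always even. If $m\ge2n\log n/\varepsilon$, then $\lambda_k\le n!(1-\varepsilon)^m=o(1)$. Assume that $m$ lies between these values and put $t=\lceil k\log n/m\rceil$. Then $t=\Omega(n)$ and $t=O(n\log n)$.

Run backwards from $\Gamma_k$, the process deletes uniformly random edges. Suppose that $X(\Gamma_k)=1$. The copy of $F$ survives $t$ deletions with probability at most $(1-m/k)^t\le1/n$. It is destroyed within $2t^{2/3}$ deletions with probability at most $2t^{2/3}m/k=o(1)$.

Independently of the process, let $B$ be binomial with $N-k+t$ trials and success probability $\theta=(t-t^{2/3})/(N-k+t)=o(1)$. With high probability $t-2t^{2/3}\le B\le t$. Consequently,
\[ \Pr[X(\Gamma_k)=1]\le\Pr\big[X(\Gamma_{k-t})=0\text{ and }X(\Gamma_{k-t+B})=1\big]+o(1). \]
Given $\Gamma_{k-t}$, the graph $\Gamma_{k-t+B}$ is obtained by adding each non-edge independently with probability $\theta$. In the indicators of these additions, $X(\Gamma_{k-t+B})$ is a polynomial with non-negative coefficients and constant coefficient $X(\Gamma_{k-t})$. By Theorem~\ref{thm:FKS}, the right-hand side is at most $1/e+o(1)$.
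\end{proof}

\section{Concluding remarks}

We conjecture that $f_p(n)=(1+o(1))a(p)/\log n$ for every fixed $p$, and in particular that
\[ f(n)=\frac{1+o(1)}{2\sqrt\pi\,\log_2n}. \]
We have proved the formula for $f_p(n)$ over all hosts when $p\to1$ in the range of Theorem~\ref{thm:main}. For fixed $p$ we have proved it only over balanced and almost regular hosts.

The proof of Theorem~\ref{thm:balanced} shows what a counterexample at $p=1/2$ would have to look like. For some fixed $\varepsilon>0$, its complement would have at most $(1-\varepsilon)n\log_2n$ edges. It would also have a vertex of degree $n^{\Omega(1)}$ or a subgraph of average degree at least $(2-o(1))\log_2n$.

Throughout the paper the host has $n$ vertices. Lemma~\ref{lem:upper}(b), however, uses only the monotonicity of the number of embeddings and the fact that each event $A_\pi$ has probability at most $\rho/n!$. Both remain true for embeddings of $G$ into a larger graph. Thus the upper bound in Theorem~\ref{thm:main} holds for hosts with any number of vertices, and when $p\to1$ the additional vertices give no asymptotic advantage.

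\end{document}
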